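\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\der}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\nabhat}{\widehat{\nabla}}
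\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Determination of elastic and conducting inclusions of general shape from finitely many boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the identification of an inclusion $D$ in a homogeneous isotropic body, together with the constant Lam\'e moduli of its components, from displacement--traction pairs on an arbitrary open portion of the boundary. Under a priori $C^{1,\alpha}$ bounds on $\der D$, we prove that one finite set of measurements determines every inclusion of this infinite dimensional class, with logarithmic stability. Among inclusions with real analytic boundary, two random measurements suffice with probability one, and no a priori bound is needed. Both results hold in every dimension $n\ge2$, and also for the conductivity equation.
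\end{abstract}

\noindent\textbf{keywords:} Inverse boundary value problem, Lam\'e system, inclusions, finitely many measurements, uniqueness, stability

\section{Introduction}

A basic task of nondestructive testing is to find the regions of a body which are made of a different material, by performing static experiments on a part of its surface. Only finitely many experiments can be performed.

Let $\om\subset\RR^n$ be the body and let $\CC_0$ be the known elasticity tensor of the sound material. The inclusion $D$ has components $D_1,\dots,D_N$, filled with homogeneous isotropic materials, so that
\begin{equation}\label{pw}
\CC=\CC_0\chi_{\om\setminus D}+\sum_{j=1}^N\CC_j\chi_{D_j}.
\end{equation}
A displacement $f$ supported in the accessible portion $\Sigma\subset\der\om$ produces the solution $u_f$ of
\begin{equation}\label{bvp}
\dv(\CC\nabla u_f)=0\ \text{ in }\om,\qquad u_f=f\ \text{ on }\der\om .
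\end{equation}
One \emph{measurement} is a pair $(f,\Lambda_\CC f)$, where $\Lambda_\CC f$ is the traction of $u_f$ on $\Sigma$. The unknowns are $N$, the sets $D_j$ and the tensors $\CC_j$. When $u_f$ and $\CC$ are scalar, this is the inverse inclusion problem of electrical impedance tomography.

Much is known when the whole Dirichlet-to-Neumann map $\Lambda_\CC$ is given. For piecewise constant coefficients on a \emph{known} partition, Lipschitz stability was proved by Alessandrini and Vessella \cite{AV} for conductors. It was extended to elasticity in \cite{BFV} for flat interfaces, and by Beretta, Francini, Morassi, Rosset and Vessella \cite{BFMRV} for $C^{1,\alpha}$ interfaces. For an \emph{unknown} inclusion, uniqueness goes back to Isakov \cite{Is}, see \cite{INT} for elasticity. Logarithmic stability in $C^{1,\alpha}$ classes is proved in \cite{ADC,ADCMR}, and Lipschitz stability for polyhedral elastic inclusions in \cite{ABF}. For smooth Lam\'e moduli in three dimensions we refer to the recent preprints \cite{O,DD}.

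With finitely many measurements the situation is very different, already for conductors. Global uniqueness is known for special shapes, such as convex polyhedra \cite{FI,BFS}, polygons \cite{S} and balls \cite{KS}; see also \cite{LTY} for planar boundaries with points of high curvature. For general shapes one has local uniqueness in the plane \cite{AIP}, local stability results \cite{BFI}, and analyticity constraints on two inclusions with the same data \cite{AI}. There are general methods which reduce the number of measurements when the unknown depends on finitely many parameters \cite{H,AS,APSS}; see also the preprints \cite{P1,P2} on single measurements. Whether finitely many measurements determine an inclusion of general shape is a long-standing question. It is recorded as open in \cite{ADCMR} for elasticity, and in different forms in \cite{A,T} for conductors.

In this paper we give two positive answers. Theorem \ref{teoA} concerns the standard class of inclusions with a priori $C^{1,\alpha}$ bounds. Given any complete sequence of boundary data, its first $M$ elements determine every member of the class, with a logarithmic modulus of continuity. Thus estimates of the type proved in \cite{ADC,ADCMR} need only finitely many measurements, and hold with unknown moduli. We assume no convexity, no order relation between $\CC_j$ and $\CC_0$, and no closeness of the two inclusions. A logarithmic modulus is the best one can expect: for conductors it is optimal even when the whole map is given \cite{DCR}. Theorem \ref{teoB} concerns inclusions with real analytic boundary. Each of them is distinguished from all the others by almost every pair of measurements.

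The known reductions to finitely many measurements use the compactness of the unit sphere in the space of perturbations. In an infinite dimensional class this fails, because the gap $h$ between two close interfaces may oscillate faster and faster. Our main tool, Proposition \ref{key}, rules this out. If a single pair of solutions agrees outside the two inclusions, then $h$ is close to its local averages at every point where that solution satisfies an ellipticity condition. The proof tests an exact nonlinear identity with wave packets, at all scales down to nearly the size of the gap. This restores the compactness needed for Theorem \ref{teoA}. For analytic inclusions it shows that the tensors compatible with one measurement form countably many sets of $\eps$-entropy $O(|\log\eps|^{n-a})$, with $a>0$. On the other hand, we show that the probability that a random measurement fails to separate two given tensors at precision $\eps$ is at most $\exp(-c|\log\eps|^{n-b})$, for every $b>0$. Theorem \ref{teoB} follows by comparing the two exponents.

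Several auxiliary ideas are classical. The use of concentrated sources at an exposed point of the interface is due to Isakov \cite{Is}. Identity \eqref{lin} below expresses the vanishing of the usual shape derivative, cf.\ \cite{HR}. The duality between propagation of smallness and quantitative Runge approximation is used as in \cite{RS}, and the final covering argument is that of prevalence theory \cite{HK}.

We point out the limits of the results. The number $M$ is obtained by contradiction, is not explicit, and depends on the a priori data. In Theorem \ref{teoB} the exceptional set of measurements depends on the true inclusion. In particular, we do not answer the question in \cite{A} on two prescribed measurements. Nested or touching phases are not treated.

\section{Main results}

\subsection{Notation and main definitions}

Throughout, $n\geq2$, $\om\subset\RR^n$ is a bounded Lipschitz domain and $\Sigma$ is a nonempty relatively open subset of $\der\om$. We write $x=(x',x_n)$, $\RR^n_\pm=\{\pm x_n>0\}$ and $Q_r=\{|x'|<r,\ |x_n|<r\}$. Balls are denoted by $B_r(x)$, with $B_r=B_r(0)$, and $d_H$ is the Hausdorff distance. The products $a\cdot b$ of vectors and $Y:Z$ of matrices are bilinear, also for complex entries.

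We treat two cases at the same time.
\begin{itemize}
\item In the \emph{elastic case} $u$ takes values in $\RR^n$, and an \emph{isotropic tensor} is a map $Y\mapsto\lambda(\tr Y)I+\mu(Y+Y^T)$. It is \emph{positive} if $\mu>0$ and $2\mu+n\lambda>0$; this implies $\lambda+\mu>0$. We write $\nabhat u$ for the symmetric part of $\nabla u$.
\item In the \emph{scalar case} $u$ is real valued, $\nabla u$ is a $1\times n$ matrix, and an isotropic tensor is the multiplication by a number $\gamma$. It is positive if $\gamma>0$.
\end{itemize}
For a constant tensor $\CC_j$ we set $\cL_ju=\dv(\CC_j\nabla u)$. In the elastic case, vector and matrix fields are rotated together with the coordinates, so that $\cL_j$ keeps its form.

\begin{definition}\label{defreg}
Let $0<\alpha\le1$. A bounded open set $D$ is of class $C^{1,\alpha}$ with constants $r_0,L$ if each $P\in\der D$ is the origin of orthonormal coordinates in which
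\[
D\cap B_{r_0}=\{x\in B_{r_0}: x_n<\varphi(x')\},
\]
where $\varphi(0)=|\nabla\varphi(0)|=0$ and $\|\varphi\|_{C^{1,\alpha}(\RR^{n-1})}\le L$. We call them \emph{coordinates at $P$}.
\end{definition}

\begin{definition}[The local Dirichlet-to-Neumann map]
Let $X$ be the closure in $H^{1/2}(\der\om)$ of the functions supported in $\Sigma$. The map $\Lambda_\CC:X\to X^*$ is given by
\[
\langle\Lambda_\CC f,g\rangle=\int_\om\CC\nabla u_f:\nabla v ,
\]
where $u_f$ solves \eqref{bvp} and $v\in H^1(\om)$ has trace $g$.
\end{definition}

\subsection{A priori assumptions and statement of the main results}

A positive constant isotropic tensor $\CC_0$ is fixed once and for all.

\medskip
\noindent\textbf{(A1)} $D\subset\om$ is a nonempty open set of class $C^{1,\alpha}$ with constants $r_0,L$. Moreover $\dist(D,\der\om)\ge r_0$ and $\om\setminus\ov D$ is connected.

\medskip
\noindent\textbf{(A2)} $\CC$ has the form \eqref{pw}, where the $D_j$ are the connected components of $D$. The tensors $\CC_j$, $j\geq1$, belong to a given compact set $K$ of positive isotropic tensors with $\CC_0\notin K$.

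\medskip
We call $\om,\Sigma,\CC_0,r_0,L,\alpha,K$ the \emph{a priori data}, and we denote by $\cA$ the class of tensors satisfying (A1) and (A2). Objects associated with a second tensor $\wt\CC$ carry a tilde. We endow $\cA$ with the distance
\[
d(\CC,\wt\CC)=d_H(\der D,\der\wt D)+\|\CC-\wt\CC\|_{L^1(\om)} .
\]

\begin{theo}\label{teoA}
Let $f_1,f_2,\dots$ be a sequence whose linear span is dense in $X$. There exist an integer $M$ and constants $C,\eta>0$, depending only on the a priori data and on the sequence, with the following property. If $\CC,\wt\CC\in\cA$, $0<\eps<1/3$ and
\[
\|\Lambda_\CC f_i-\Lambda_{\wt\CC}f_i\|_{X^*}\le\eps\qquad\text{for }i=1,\dots,M,
\]
then
\begin{equation}\label{stab}
d_H(\der D,\der\wt D)+\|\CC-\wt\CC\|_{L^1(\om)}\le C|\log\eps|^{-\eta}.
\end{equation}
In particular, if $\Lambda_\CC f_i=\Lambda_{\wt\CC}f_i$ for $i=1,\dots,M$, then $\CC=\wt\CC$.
\end{theo}

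For the second result, let $\cA^\omega$ be the set of all tensors which satisfy (A1) and (A2) for \emph{some} $r_0,L,\alpha,K$, and for which $\der D$ is real analytic.

We define random boundary data as follows. Fix $P_0\in\Sigma$, a ball $B_*$ centered at $P_0$ with $\ov B_*\cap\der\om\subset\Sigma$, and an integer $s>1+n/2$. Let $\cH=H^s_0(B_*)$. The trace map $R:\cH\to X$ is Hilbert--Schmidt, because so is the inclusion of $\cH$ in $H^1_0(B_*)$. Let $\PP$ be the law in $X$ of $\sum_i\mathsf g_iR\phi_i$, where $(\phi_i)$ is an orthonormal basis of $\cH$ and the $\mathsf g_i$ are independent standard Gaussian variables. This law does not depend on the basis.

For a symmetric matrix $E$ with eigenvalues $\epsilon_1,\dots,\epsilon_n$, set
\[
\Theta(E)=\tr E\prod_{i<l}(\epsilon_i-\epsilon_l)^2 ,
\]
which is a polynomial in $E$. We say that $f\in X$ is \emph{nondegenerate} for $\CC$ if $u_f$ is not constant (scalar case), or if $\Theta(\nabhat u_f)$ does not vanish identically in $\om\setminus\ov D$ (elastic case).

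\begin{theo}\label{teoB}
Let $\CC^*\in\cA^\omega$. Then $\PP$-almost every $f$ is nondegenerate for $\CC^*$. If $f\in X$ is any nondegenerate datum, then $\PP$-almost every $g$ has the following property: the only tensor $\CC\in\cA^\omega$ such that
\[
\Lambda_\CC f=\Lambda_{\CC^*}f\qquad\text{and}\qquad\Lambda_\CC g=\Lambda_{\CC^*}g
\]
is $\CC=\CC^*$.
\end{theo}

The letters $C,c$ denote positive constants which may change from line to line. We shall use the following elementary description of close inclusions, cf.\ \cite[Proposition 3.6]{ABRV}.

\begin{lem}\label{geom}
The space $(\cA,d)$ is compact. There are $\delta_0,\rho_0,C>0$, depending only on the a priori data, with $Q_{4\rho_0}\subset B_{r_0/2}$, such that the following holds whenever $d=d(\CC,\wt\CC)\le\delta_0$. The components of $D$ and $\wt D$ can be paired so that, in the coordinates at any $P\in\der D_j$, the sets $D\cap Q_{4\rho_0}\subset D_j$ and $\wt D\cap Q_{4\rho_0}\subset\wt D_j$ are the subgraphs of functions $\varphi,\wt\varphi$ which are bounded by $\rho_0/4$ and have slope at most $1/4$. The \emph{gap} $h_P=\wt\varphi-\varphi$ satisfies
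\begin{equation}\label{gap}
|h_P|\le Cd,\qquad|\nabla h_P|\le Cd^{\frac{\alpha}{1+\alpha}},
\end{equation}
\begin{equation}\label{equiv}
C^{-1}d\le\sup_{P\in\der D}|h_P(0)|+\max_j|\CC_j-\wt\CC_j|\le Cd .
\end{equation}
\end{lem}

\begin{proof}
Each component contains a ball of fixed radius, so the number of components is bounded. By the Arzel\`a--Ascoli theorem, every sequence in $\cA$ has a subsequence along which the moduli converge and the boundaries converge in $C^1$ as local graphs. Since $C^1$-close compact hypersurfaces are ambient isotopic, the limit belongs to $\cA$. Two convergent sequences whose mutual distance tends to zero have the same limit. This gives the common graph representation, with uniform $C^{1,\alpha}$ bounds.

The first inequality in \eqref{gap} follows from the bound on the slopes, and the second by interpolation. A point of $\der\wt D$ lies on the normal to $\der D$ at a nearest point, so $d_H(\der D,\der\wt D)\le\sup_P|h_P(0)|$. Finally, the symmetric difference $D\triangle\wt D$ has volume at most $Cd_H(\der D,\der\wt D)$, while $|D_j\cap\wt D_j|\ge c$. This yields \eqref{equiv}.
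\end{proof}

\subsection{Some basic properties of the Lam\'e system}

\subsubsection{Regularity and Alessandrini's identity}

We set $\beta=\frac{\alpha}{2(1+\alpha)}$ and recall the estimate of Li and Nirenberg \cite[Theorem 1.1]{LN} in scaled form. It also applies to a flat interface in $\RR^n$.

\begin{prop}\label{LN}
Let $\CC\in\cA$ and let $u\in H^1$ solve $\dv(\CC\nabla u)=g$ in $B_{2\rho}(x)\subset\om$, where $\rho\le r_0$. With $B=B_\rho(x)$,
\[
\|\nabla u\|_{L^\infty(B)}+\rho^\beta|\nabla u|_{\beta,B\cap D}+\rho^\beta|\nabla u|_{\beta,B\setminus\ov D}
\le C\big(\rho^{-\frac n2}\|\nabla u\|_{L^2(B_{2\rho}(x))}+\rho\|g\|_{L^\infty}\big),
\]
where $|\cdot|_\beta$ is the H\"older seminorm and $C$ depends only on the a priori data.
\end{prop}

We denote by $\nabla u^+$ and $\nabla u^-$ the traces of the gradient on $\der D$ from outside and from inside, and by $\nu$ the outer normal to $D$. On $\der D_j$ set $\BB=\CC_j-\CC_0$, and define positive definite matrices $A_0,A_j$ by $A_iy=(\CC_i(y\otimes\nu))\nu$. The transmission conditions give
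\begin{equation}\label{trans}
\nabla u^+-\nabla u^-=y\otimes\nu,\qquad A_0y=(\BB\nabla u^-)\nu,\qquad A_jy=(\BB\nabla u^+)\nu .
\end{equation}
Hence, for two solutions $u$ and $v$, the expression
\begin{equation}\label{M}
\cM(u,v):=\BB\nabla u^+:\nabla v^-=\BB\nabla u^-:\nabla v^-+A_0^{-1}(\BB\nabla u^-)\nu\cdot(\BB\nabla v^-)\nu
\end{equation}
is symmetric in $u$ and $v$.

Alessandrini's identity reads
\begin{equation}\label{aless}
\langle(\Lambda_{\wt\CC}-\Lambda_\CC)f,g\rangle=\int_\om(\wt\CC-\CC)\nabla u_f:\nabla\wt u_g .
\end{equation}
For $\CC,\wt\CC\in\cA$, $d=d(\CC,\wt\CC)$ and $w=u_f-\wt u_f$ we have
\begin{equation}\label{direct}
\|\Lambda_\CC-\Lambda_{\wt\CC}\|\le Cd,\qquad\|w\|_{H^1(\om)}\le Cd^{1/2}\|f\|_X,\qquad\|w\|_{L^1(\om)}\le Cd\|f\|_X .
\end{equation}
The first bound follows from \eqref{aless} and Proposition \ref{LN}. For the other two, use Proposition \ref{LN} in the identity $\int\CC\nabla w:\nabla z=\int(\wt\CC-\CC)\nabla\wt u_f:\nabla z$, which holds for $z\in H^1_0(\om)$. Take first $z=w$, and then the solution of $-\dv(\CC\nabla z)=\chi_{\{w\neq0\}}w/|w|$.

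\subsubsection{Unique continuation and Runge approximation}

For a matrix field $F\in L^2(\om)$, let $w_F\in H^1_0(\om)$ be the solution of
\[
\int_\om\CC\nabla w_F:\nabla\phi=\int_\om F:\nabla\phi\qquad\text{for all }\phi\in H^1_0(\om).
\]
By Korn's inequality, $\|w_F\|_{H^1}\le C\|F\|_{L^2}$. Moreover $\int F_1:\nabla w_F=\int F:\nabla w_{F_1}$.

In what follows, $B\subset B_*$ denotes a ball centered at $P_0$, so small that it stays away from the inclusions under consideration. For $z\in H^1_0(\om)$ we define the distribution $\ft z$ on $B$ by
\[
\langle\ft z,\phi\rangle=\int_{\om}\CC_0\nabla z:\nabla\phi,\qquad\phi\in H^1_0(B).
\]
It is the traction of $z$ when $\cL_0z=0$ in $B\cap\om$. We identify $\phi$ with its trace on $\der\om$. If $F$ vanishes in $B$, then
\begin{equation}\label{recip}
\langle\ft(u_f-\wt u_f),\phi\rangle=\langle(\Lambda_\CC-\Lambda_{\wt\CC})f,\phi\rangle,\qquad
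\langle\ft w_F,\phi\rangle=-\int_\om F:\nabla u_\phi .
\end{equation}
The second formula is obtained by testing the equation for $w_F$ with $\phi-u_\phi$.

Solutions of $\cL_0z=0$ are real analytic. They satisfy the three spheres inequality
\[
\|z\|_{L^\infty(B_{r_2})}\le C\|z\|^\delta_{L^\infty(B_{r_1})}\|z\|^{1-\delta}_{L^\infty(B_{r_3})},\qquad r_1<r_2<r_3,
\]
where $C$ and $\delta\in(0,1)$ depend only on $n$, $\CC_0$ and the ratios of the radii \cite{AM}.

\begin{lem}\label{cauchy}
Let $G\subset\om$ be a connected open set containing $B\cap\om$, and let $G_0\subset G$ be compact. There are $C>0$ and $\theta\in(0,1)$ such that every $z\in H^1_0(\om)$ with $\cL_0z=0$ in $G$ satisfies
\[
\|z\|_{L^\infty(G_0)}+\|\nabla z\|_{L^\infty(G_0)}\le C\|z\|_{H^1(\om)}^{1-\theta}\|\ft z\|_{H^{-s}(B)}^\theta .
\]
\end{lem}

\begin{proof}
Let $\|z\|_{H^1}=1$ and $\delta=\|\ft z\|_{H^{-s}(B)}$. Extend $z$ by zero, so that $-\cL_0z=\ft z$ in $B$. Let $\chi\in C^\infty_0(B)$ be equal to $1$ in a smaller concentric ball $B'$, and let $z_1$ be the convolution of $\chi\ft z$ with a fundamental solution of $-\cL_0$. By interpolation between $H^{-1}$ and $H^{-s}$,
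\[
\|z_1\|_{L^2(B)}\le C\|\chi\ft z\|_{H^{-2}}\le C\delta^{1/(s-1)} .
\]
The function $z-z_1$ solves the homogeneous equation in $B'$ and equals $-z_1$ in $B'\setminus\ov\om$. By interior estimates and the three spheres inequality, $z-z_1$, and hence $z$, is bounded by a power of $\delta$ in some ball contained in $B'\cap\om$. A finite chain of balls in $G$ completes the proof.
\end{proof}

\begin{lem}\label{runge}
Let $\CC\in\cA$.

\emph{(i)} Let $G\subset\om\setminus\ov D$ be a connected open set containing $B\cap\om$, let $\cU\subset\om\setminus G$ be open, and let $F\in L^2(G)$. Then $\nabla w_F$ is a limit in $L^2(\cU)$ of fields $\nabla u_\phi$ with $\phi\in C_0^\infty(B)$.

\emph{(ii)} Let $V$ be either $D$, or the union of $D$ and a ball compactly contained in $\om\setminus\ov D$. If $U\in H^1_0(\om)$ is affine on each component of $V$, then $U=w_F$ for some $F\in L^2(\om\setminus\ov V)$.
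\end{lem}

\begin{proof}
(i) If $F_1\in L^2(\cU)$ is orthogonal to all $\nabla u_\phi$, then $\ft w_{F_1}=0$ by \eqref{recip}. Hence $w_{F_1}=0$ in $G$, and $\int F_1:\nabla w_F=\int F:\nabla w_{F_1}=0$.

(ii) The integral of $\CC\nabla U:\nabla\phi$ over $V$ depends only on the trace of $\phi$ on $\der V$. The trace and Poincar\'e inequalities in the connected set $\om\setminus\ov V$ give $|\int_\om\CC\nabla U:\nabla\phi|\le C\|\nabla\phi\|_{L^2(\om\setminus\ov V)}$ for $\phi\in H^1_0(\om)$. The Riesz theorem provides $F$.
\end{proof}

If $F\in C_0^\infty(\om\setminus\ov D)$, we can choose $G$ and $\cU$ in (i) so that $\cU$ is a neighborhood of $\ov D$. By Proposition \ref{LN}, the gradients then converge uniformly near $\ov D$, including both traces on $\der D$.

\subsubsection{Flat interfaces}

Let $\CC_1$ be a positive constant isotropic tensor. In the elastic case set $\sigma=\frac{\lambda_1+\mu_1}{\lambda_1+3\mu_1}\in(0,1)$. In the scalar case all the terms containing $\sigma$ are to be omitted. For $\xi\in\RR^{n-1}\setminus\{0\}$ let $\zeta=(i\xi,|\xi|)$, so that $\zeta\cdot\zeta=0$. Given a complex amplitude $a\in C_0^\infty(\RR^{n-1}\setminus\{0\})$, we define the \emph{wave packet}
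\begin{equation}\label{packet}
v_a(x)=\int e^{\zeta\cdot x}\Big(a-\sigma x_n\frac{\zeta\cdot a}{|\xi|}\,\zeta\Big)d\xi .
\end{equation}
A direct computation gives $\cL_1v_a=0$ in $\RR^n$. In $\{x_n\le2\}$ the function $v_a$ and its derivatives decay faster than any power of $|x|$. For $a$ supported in a fixed compact set, each such decay bound involves finitely many derivatives of $a$. We have
\begin{equation}\label{Y}
\nabla v_a(x',0)=\int e^{i\xi\cdot x'}Y(\xi)\,d\xi,\qquad Y=a\otimes\zeta-\sigma\frac{\zeta\cdot a}{|\xi|}\,\zeta\otimes e_n .
\end{equation}
Write the amplitude of the traction as $(\CC_1Y)e_n=Z(\xi)a$. In the scalar case $Z=\gamma_1|\xi|$. In the elastic case, using $\zeta+\ov\zeta=2|\xi|e_n$, one finds
\begin{equation}\label{Z}
Z\zeta=2\mu_1|\xi|\,\zeta,\qquad Z\ov\zeta=2\mu_1\sigma|\xi|\,\ov\zeta .
\end{equation}
In both cases $Z$ determines $\CC_1$.

Let $\CC^\flat=\CC_0\chi_{\RR^n_+}+\CC_1\chi_{\RR^n_-}$. For $F\in L^2(\RR^n)$ let $w^\flat_F$ be the solution of $\dv(\CC^\flat\nabla w)=\dv F$ in $\RR^n$ with $\nabla w\in L^2(\RR^n)$. It is unique up to constants.

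\begin{lem}\label{flat}
Each of the following holds for some real $F\in C_0^\infty(\RR^n_+)$.

\emph{(i)} If $\wt\CC_1\ne\CC_1$ is another positive isotropic tensor, $\int F:\nabla(w^\flat_F-\wt w^\flat_F)\ne0$.

\emph{(ii)} If $\CC_1\ne\CC_0$, $\int_{\{x_n=0\}}\cM(w_F^\flat,w_F^\flat)\,dx'\ne0$.

\emph{(iii)} If $\CC_1\neq\CC_0$, the two traces of $\nabla w^\flat_F$ at the origin are different.
\end{lem}

\begin{proof}
Continue $v_a|_{\RR^n_-}$ to $\RR^n_+$ by the solution of $\cL_0v=0$ with the same trace and traction. This amounts to solving an ordinary differential equation in $x_n$ for each $\xi$. Multiply by a smooth function of $x_n$ equal to $1$ for $x_n\le1$ and to $0$ for $x_n\geq2$, and call the result $W_a$. Then $\dv(\CC^\flat\nabla W_a)$ is supported in the slab $\{1\le x_n\le2\}$, and its Fourier transform in $x'$ is smooth and supported in $\operatorname{supp}a$. Hence $W_a=w^\flat_{F_a}$ for some $F_a\in L^2$ supported in the slab.

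(i) Suppose that the integral always vanishes. By polarization and density, $\nabla w^\flat_F=\nabla\wt w^\flat_F$ in $\RR^n_+$ for every $F\in L^2(\RR^n_+)$. Then, up to a constant, $\wt w^\flat_{F_a}$ has the same trace and traction as $v_a$ on $\{x_n=0\}$. By uniqueness of finite energy solutions of the Dirichlet problem in $\RR^n_-$, it coincides there with $\wt v_a$. So $Z=\wt Z$, a contradiction.

(ii) and (iii). By Proposition \ref{LN}, the traces of $\nabla w^\flat_F$ depend continuously, in $L^2\cap L^\infty(\RR^{n-1})$, on $F\in L^2$ supported in the slab. It therefore suffices to find $a$ such that $\int\cM(W_a,\ov{W_a})\,dx'\ne0$ and, in view of \eqref{trans}, $(\BB\nabla v_a(0))e_n\ne0$. By \eqref{M}, \eqref{Y} and Plancherel's theorem, we need the two functions
\[
I=\BB Y:\ov Y+A_0^{-1}(\BB Y)e_n\cdot\ov{(\BB Y)e_n},\qquad J=(\BB Y)e_n
\]
to have nonzero integral in $\xi$. Fix a function $0\le a_0\in C_0^\infty(\RR^{n-1}\setminus\{0\})$, $a_0\not\equiv0$. Let $[\gamma]=\gamma_1-\gamma_0$, and define $[\lambda]$ and $[\mu]$ likewise.

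In the scalar case take $a=a_0$. Then
\[
I=a_0^2|\xi|^2[\gamma]\Big(2+\frac{[\gamma]}{\gamma_0}\Big),\qquad J=[\gamma]a_0|\xi| .
\]
In the elastic case $A_0=\operatorname{diag}(\mu_0,\dots,\mu_0,\lambda_0+2\mu_0)$. If $[\mu]\ne0$, take $a=a_0\zeta$. Then $\BB Y=2[\mu]a_0\,\zeta\otimes\zeta$ and
\[
I=4a_0^2|\xi|^4[\mu]\Big(2+\frac{[\mu]}{\mu_0}+\frac{[\mu]}{\lambda_0+2\mu_0}\Big),\qquad J\cdot e_n=2[\mu]a_0|\xi|^2 .
\]
If $[\mu]=0$, take $a=a_0\ov\zeta$. Then $\tr Y=2(1-\sigma)a_0|\xi|^2$ and
\[
I=(\tr Y)^2[\lambda]\Big(1+\frac{[\lambda]}{\lambda_0+2\mu_0}\Big),\qquad J\cdot e_n=[\lambda]\tr Y .
\]
The three expressions in large parentheses are positive, because $[\gamma]>-\gamma_0$, $[\mu]>-\mu_0>-(\lambda_0+2\mu_0)$ and $\lambda_1+2\mu_1>0$. So in every case both integrals are nonzero.
\end{proof}

\subsubsection{Concentrated sources}

Let $\CC\in\cA$, $P\in\der D_j$ and $F\in C_0^\infty(\RR^n_+)$. In the coordinates at $P$ set
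\[
F_{P,r}(x)=r^{-n/2}F(x/r).
\]
For small $r$, its support lies at distance at least $cr$ from $D$. Let $w^\flat_F$ correspond to $\CC_1=\CC_j$.

\begin{lem}\label{blow}
Let $w=w_{F_{P,r}}$. As $r\to0$, we have $\int F_{P,r}:\nabla w\to\int F:\nabla w^\flat_F$, uniformly in $P\in\der D_j$. Moreover, for every $x'$,
\[
r^{n/2}\nabla w^\pm(rx',\varphi(rx'))\to\nabla w^{\flat,\pm}_F(x',0),
\]
and $|\nabla w^\pm(x)|\le C(r+|x|)^{-n/2}$ on $\der D$. The first assertion also holds, with $\CC_1=\CC_0$ and any orthonormal coordinates, for $P$ in a compact subset of $\om\setminus\ov D$.
\end{lem}

\begin{proof}
Let $r\to0$ along a sequence, with $P$ allowed to vary. The fields $r^{n/2}\nabla w(r\,\cdot)$, extended by zero, are bounded in $L^2(\RR^n)$, and the rescaled tensors converge almost everywhere to $\CC^\flat$. So every weak limit is $\nabla w^\flat_F$. The assertions on the traces follow from Proposition \ref{LN}, applied in balls of radius $c(r+|x|)$.
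\end{proof}

Now let $\CC\ne\wt\CC$ belong to $\cA$, and let $G$ be the component of $\om\setminus\ov{D\cup\wt D}$ which contains $B\cap\om$ for small $B$. After exchanging the two tensors if necessary, there is an \emph{exposed patch}. By this we mean a nonempty relatively open set $S\subset\der D_j$ such that, near $S$, the outer side of $S$ lies in $G$, while on the inner side $\wt\CC$ equals a constant tensor different from $\CC_j$.

Indeed, $\der G\cap\om$ is contained in $\der D\cup\der\wt D$ and does not meet $D\cup\wt D$. If one of its points belongs to only one of the two boundaries, say $\der D$, then $\wt\CC=\CC_0$ near that point and we obtain $S$. Otherwise $G$ is open and closed in each of the connected sets $\om\setminus\ov D$ and $\om\setminus\ov{\wt D}$. Then $D=\wt D$, and we take $S=\der D_j$ with $\CC_j\ne\wt\CC_j$.

By Lemmas \ref{flat}(i) and \ref{blow}, there are $F\in C^\infty_0(\RR^n_+)$ and $c_0\ne0$ such that
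\begin{equation}\label{diag}
\int F_{P,r}:\nabla(w_{F_{P,r}}-\wt w_{F_{P,r}})\to c_0\quad\text{as }r\to0,\text{ locally uniformly in }P\in S .
\end{equation}
This gives uniqueness from the whole map, in the form that we need.

\begin{prop}\label{full}
If $\CC,\wt\CC\in\cA$ and $\Lambda_\CC=\Lambda_{\wt\CC}$, then $\CC=\wt\CC$.
\end{prop}

\begin{proof}
By \eqref{recip} and Lemma \ref{cauchy}, $u_f=\wt u_f$ in $G$ for all $f$. If $F$ is supported in $G\setminus B$, then $z=w_F-\wt w_F$ solves $\cL_0z=0$ in $G$, and $\ft z=0$ by \eqref{recip}. So $z=0$ in $G$. If $\CC\neq\wt\CC$, this contradicts \eqref{diag}.
\end{proof}

\section{Proof of Theorem \ref{teoA}}

For a solution $u$ and a point $P\in\der D_j$ we set
\begin{equation}\label{kappa}
\Pi=\BB\nabla u^+(P),\qquad\kappa_u(P)=\min\big\{(|\Pi\nu|^2+|\Pi t|^2)^{1/2}:|t|=1,\ t\cdot\nu=0\big\}.
\end{equation}
The ellipticity condition mentioned in the Introduction is $\kappa_u(P)>0$. By \eqref{trans}, it holds whenever $\nabla u^+(P)\ne\nabla u^-(P)$.

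Fix a real radial Schwartz function $\vartheta$ on $\RR^{n-1}$, with integral $1$, whose Fourier transform has compact support and is constant near the origin. Fix also $\chi\in C_0^\infty(Q_{\rho_0})$ equal to $1$ in $Q_{\rho_0/2}$. For two tensors as in Lemma \ref{geom}, the local averages of the gap are
\[
m_P(r)=\int h_P(x')\,\chi(x',0)\,r^{1-n}\vartheta(x'/r)\,dx' .
\]

\begin{prop}\label{key}
There are $\delta_1\in(0,\delta_0]$ and $C,p\geq1$, depending only on the a priori data, with the following property. Let $\CC,\wt\CC\in\cA$ with $0<d=d(\CC,\wt\CC)\le\delta_1$. Let $\|f\|_X\le1$, $u=u_f$, $\wt u=\wt u_f$ and $w=u-\wt u$. Let $P\in\der D$ be such that $\kappa=\kappa_u(P)>0$ and, in the coordinates at $P$,
\begin{equation}\label{ext}
|w|+|\nabla w|\le d^2\qquad\text{in }\cU:=Q_{\rho_0}\setminus\ov{D\cup\wt D}.
\end{equation}
Then
\begin{equation}\label{avg}
|h_P(0)-m_P(\rho)|\le C\kappa^{-p}\,d\,\rho^\beta\qquad\text{for }d^{1-\beta}\le\rho\le1 .
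\end{equation}
\end{prop}

\begin{proof}
Let $P\in\der D_j$ and drop the index $P$. Note that $\kappa\leq|\Pi|\le C$. We shall prove that
\begin{equation}\label{dyad}
|m(r)-m(2r)|\le C\kappa^{-p}\,d\,\Big(r^\beta+\frac dr\Big)\qquad\text{for }d^{1-\beta}\le r\le1 .
\end{equation}

\noindent\textbf{First step: the test function.}
Let $\psi(x')=\vartheta(x')-2^{1-n}\vartheta(x'/2)$. Then $\psi(x')=\int e^{i\xi\cdot x'}\psi_0(\xi)\,d\xi$ with $\psi_0\in C_0^\infty(\RR^{n-1}\setminus\{0\})$. We look for a wave packet $v=v_a$ of the operator $\cL_j$ such that
\begin{equation}\label{wavelet}
\Pi:\nabla v(x',0)=\psi(x').
\end{equation}
The matrix $\Pi$ is real, and it is symmetric in the elastic case. By \eqref{Y},
\[
\Pi:Y=q\cdot a,\qquad q(\xi)=\Pi\zeta-\sigma\frac{(\Pi\zeta)\cdot e_n}{|\xi|}\,\zeta .
\]
In the elastic case $q\cdot e_n=(1-\sigma)(\Pi\zeta)\cdot e_n$, so $\Pi\zeta$ can be recovered from $q$. In both cases $|q|\ge c|\Pi\zeta|\ge c\kappa|\xi|$. Thus $a=\psi_0\,\ov q/|q|^2$ gives \eqref{wavelet}, and each derivative of $a$ is bounded by a power of $1/\kappa$.

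Let $\chi_1$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
\Phi(x)=\chi(x)\,\chi_1(x_n/r)\,r^{2-n}v(x/r).
\]
Fix $l=(n+1)(1+\alpha)/\alpha$. For a suitable $p$,
\begin{equation}\label{Phi}
|\nabla^i\Phi(x)|\le C\kappa^{-p}\,r^{2-n-i}(1+|x|/r)^{-l},\qquad i=0,1,2 .
\end{equation}
The function $\cL_j\Phi$ vanishes unless $x_n\ge r$ or $|x|\ge\rho_0/2$. In $(D\cup\wt D)\cap Q_{\rho_0}$ we have $x_n\le L|x'|^{1+\alpha}+Cd$, and $Cd\le r/2$ if $\delta_1$ is small. So every point of $D\cup\wt D$ at which $\cL_j\Phi\ne0$ satisfies $|x|/r\ge cr^{-\alpha/(1+\alpha)}$. By the choice of $l$,
\begin{equation}\label{LPhi}
|\cL_j\Phi|\le C\kappa^{-p}r\qquad\text{in }D\cup\wt D .
\end{equation}

\noindent\textbf{Second step: an exact identity.}
Almost everywhere in $Q_{\rho_0}$,
\begin{multline*}
\CC_j\nabla w-(\CC\nabla u-\wt\CC\nabla\wt u)\\
=\chi_{\wt D\setminus D}\,\BB\nabla u-\chi_{D\setminus\wt D}\,\BB\nabla\wt u+\chi_\cU\,\BB\nabla w+\chi_{\wt D}\,(\wt\CC_j-\CC_j)\nabla\wt u .
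\end{multline*}
The field $\CC\nabla u-\wt\CC\nabla\wt u$ is divergence free. Testing with $\nabla\Phi$ we obtain
\begin{align*}
\mathcal I&:=\int_{\wt D\setminus D}\BB\nabla u:\nabla\Phi-\int_{D\setminus\wt D}\BB\nabla\wt u:\nabla\Phi\\
&=-\int w\cdot\cL_j\Phi-\int_\cU\BB\nabla w:\nabla\Phi-\int_{\wt D}(\wt\CC_j-\CC_j)\nabla\wt u:\nabla\Phi .
\end{align*}
By \eqref{Phi}, $\|\nabla\Phi\|_{L^1}\le C\kappa^{-p}r$ and $\|\cL_j\Phi\|_{L^1}\le C\kappa^{-p}$. The integral of $w\cdot\cL_j\Phi$ over $D\cup\wt D$ is estimated by \eqref{LPhi} and the $L^1$ bound in \eqref{direct}. The integrals over $\cU$ are estimated by \eqref{ext}, and the last term by \eqref{equiv}. Since $d\le r$, we get
\begin{equation}\label{I1}
|\mathcal I|\le C\kappa^{-p}\,d\,r .
\end{equation}

\noindent\textbf{Third step: the main term.}
In the definition of $\mathcal I$, each solution is evaluated outside its own inclusion. By Proposition \ref{LN}, $|\BB\nabla u(x)-\Pi|\le C|x|^\beta$ in $(\wt D\setminus D)\cap Q_{\rho_0}$. To treat $\wt u$, pick $y\in\cU$ with $|y|\le Cd$. For $x\in(D\setminus\wt D)\cap Q_{\rho_0}$,
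\[
|\nabla\wt u(x)-\nabla u^+(P)|\le|\nabla\wt u(x)-\nabla\wt u(y)|+|\nabla w(y)|+|\nabla u(y)-\nabla u^+(P)|\le C(|x|+d)^\beta .
\]
In $(D\triangle\wt D)\cap Q_{\rho_0}$ we also have $|x_n|\le L|x'|^{1+\alpha}+Cd$, so that
\[
|\nabla\Phi(x)-\nabla\Phi(x',0)|\le C\kappa^{-p}r^{-n}(|x'|^{1+\alpha}+d)(1+|x'|/r)^{-l}.
\]
The vertical sections of $D\triangle\wt D$ have signed length $h(x')=O(d)$. Integrating first in $x_n$, we find
\[
\Big|\mathcal I-\int h(x')\,\Pi:\nabla\Phi(x',0)\,dx'\Big|\le C\kappa^{-p}\,d\,\Big(r^\beta+r^\alpha+\frac dr\Big).
\]
By \eqref{wavelet}, $\Pi:\nabla\Phi(x',0)=r^{1-n}\psi(x'/r)$ for $|x'|<\rho_0/2$. So the last integral equals $m(r)-m(2r)+O(\kappa^{-p}dr)$. Together with \eqref{I1}, this proves \eqref{dyad}.

\smallskip
\noindent\textbf{Fourth step: summation over the scales.}
Let $r_*$ be the number of the form $2^{-i}\rho$ in $[d^{1-\beta},2d^{1-\beta})$. Summing \eqref{dyad} over the dyadic scales between $r_*$ and $\rho$ gives
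\[
|m(r_*)-m(\rho)|\le C\kappa^{-p}\,d\,(\rho^\beta+d^\beta).
\]
By \eqref{gap} we have $|\nabla h|\le Cd^{2\beta}$, hence $|h(0)-m(r_*)|\le Cr_*(d^{2\beta}+d)\le Cd^{1+\beta}$. Since $d\le\rho$, \eqref{avg} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
Let $X_0$ be the linear span of the $f_i$. Suppose that the statement fails for $M=C=k$ and $\eta=1/k$, for every $k$. Then there are $\CC^k,\wt\CC^k\in\cA$ and $\eps_k\in(0,1/3)$ such that the first $k$ measurements differ by at most $\eps_k$, while $d_k=d(\CC^k,\wt\CC^k)$ satisfies
\begin{equation}\label{contra}
|\log\eps_k|^{-1}<(d_k/k)^k .
\end{equation}
Since $d_k$ is bounded, $\eps_k\to0$. We pass to subsequences without changing the notation. By Lemma \ref{geom}, both sequences converge in $\cA$. By \eqref{direct}, the Dirichlet-to-Neumann maps of the limits agree on $X_0$, hence on $X$. By Proposition \ref{full}, the two limits are the same tensor $\CC$. Thus $d_k\to0$, and \eqref{contra} implies
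\begin{equation}\label{super}
|\log\eps_k|^{-\theta}=o(d_k^2)\qquad\text{for every }\theta>0 .
\end{equation}

\noindent\textbf{First step: smallness outside the inclusions.}
Fix $f\in X_0$ with $\|f\|_X\le1$, and let $w_k=u^k_f-\wt u^k_f$. We claim that, for large $k$, condition \eqref{ext} holds at every $P\in\der D^k$.

By \eqref{recip} and Lemma \ref{cauchy}, $|w_k|+|\nabla w_k|$ is bounded by a positive power of $\eps_k$ on each compact subset of $\om\setminus\ov D$. In the coordinates at $P$, let $x\in Q_{\rho_0}$ lie above both graphs. The cone $x+\{|y'|<y_n<3\rho_0\}$ lies above both graphs too. The ball $B_{\rho_0/4}(x+2\rho_0e_n)$ stays in a compact subset of $\om\setminus\ov D$ which does not depend on $x$, $P$ or the large index $k$. By Proposition \ref{LN}, $w_k$ and $\nabla w_k$ are uniformly bounded and uniformly $\beta$-H\"older in the cone. We reach the point $x+te_n$ by $O(|\log t|)$ applications of the three spheres inequality along the axis. This gives, for small $t$,
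\[
|w_k(x)|+|\nabla w_k(x)|\le Ct^\beta+C\eps_k^{\,ct^{b}},
\]
with constants $C,c,b>0$ independent of $x,P,k$. We choose $t=|\log\eps_k|^{-1/(2b)}$, and the claim follows from \eqref{super}.

\smallskip
\noindent\textbf{Second step: the linearized identity.}
Label the components consistently with those of $D$. By \eqref{equiv} we may assume that $(\wt\CC^k_j-\CC^k_j)/d_k$ converges to an isotropic tensor $\DD_j$. By \eqref{gap}, the measures
\begin{equation}\label{meas}
d_k^{-1}(\chi_{\wt D^k}-\chi_{D^k})\,dx
\end{equation}
have total variation at most $C\rho^{n-1}$ in every ball of radius $\rho$. So we may assume that they converge weakly-$*$ to $\omega\,dS$, where $dS$ is the surface measure on $\der D$ and $\omega\in L^\infty(\der D)$.

Write \eqref{aless} for $\CC^k,\wt\CC^k$ and $f,g\in X_0$, and divide by $d_k$. The left-hand side tends to zero by \eqref{super}. By \eqref{direct} and Proposition \ref{LN}, the gradients converge uniformly on each side of the moving interfaces. Hence, up to a uniformly small error, the integrand equals $\cM(u_f,u_g)$ on $\wt D^k\setminus D^k$ and $-\cM(u_g,u_f)$ on $D^k\setminus\wt D^k$, where $\cM$ is extended continuously off $\der D$. Since $\cM$ is symmetric, we obtain
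\begin{equation}\label{lin}
\int_{\der D}\omega\,\cM(u,v)\,dS+\sum_j\int_{D_j}\DD_j\nabla u:\nabla v=0
\end{equation}
for $u=u_f$ and $v=u_g$. By density, \eqref{lin} holds for all $f,g\in X$. By Lemma \ref{runge}(i), it holds for $u=v=w_F$ whenever $F\in C_0^\infty(\om\setminus\ov D)$.

\smallskip
\noindent\textbf{Third step: $\omega$ and the $\DD_j$ vanish.}
Let $P$ be a Lebesgue point of $\omega$, and let $F$ be given by Lemma \ref{flat}(ii). Take $u=v=w_{F_{P,r}}$ in \eqref{lin}, multiply by $r$ and let $r\to0$. The volume integrals are bounded, so they disappear. By Lemma \ref{blow}, the rescaled surface integrand is dominated by $C(1+|x'|)^{-n}$, which is integrable on $\RR^{n-1}$. We get
\[
\omega(P)\int_{\{x_n=0\}}\cM(w_F^\flat,w_F^\flat)\,dx'=0 .
\]
Hence $\omega=0$ almost everywhere. What is left of \eqref{lin} extends by continuity to $u=v=w_F$ with $F\in L^2(\om\setminus\ov D)$. By Lemma \ref{runge}(ii), we may take $w_F$ equal to an arbitrary linear function on one component of $D$ and to zero on the others. Therefore $\DD_j=0$ for all $j$.

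\smallskip
\noindent\textbf{Fourth step: conclusion.}
Since the $\DD_j$ vanish, \eqref{equiv} provides points $P_k\in\der D^k$ and $c_1>0$ such that
\[
|h_{P_k}(0)|\ge c_1d_k .
\]
We may assume that $P_k\to P\in\der D$ and that the coordinates at $P_k$ converge.

There is $f\in X_0$ with $\|f\|_X=1$ and $\nabla u_f^+(P)\ne\nabla u_f^-(P)$. Otherwise, by density and Lemma \ref{runge}(i), the two traces at $P$ would agree for every $w_{F_{P,r}}$, contrary to Lemmas \ref{blow} and \ref{flat}(iii). Thus $\kappa_{u_f}(P)>0$, and $\kappa_{u^k_f}(P_k)$ is bounded away from zero for large $k$.

By the first step, Proposition \ref{key} applies at $P_k$. For a sufficiently small $\rho$, independent of $k$, it gives
\[
|m_{P_k}(\rho)|\ge\tfrac12c_1d_k\qquad\text{for large }k .
\]
But $m_{P_k}(\rho)/d_k$ is the integral, with respect to \eqref{meas}, of the function $\chi(x',0)\rho^{1-n}\vartheta(x'/\rho)$ times a cutoff in $x_n$, written in the coordinates at $P_k$. These continuous functions converge uniformly, and the measures converge weakly-$*$ to $\omega\,dS=0$. So $m_{P_k}(\rho)/d_k\to0$, a contradiction.
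\end{proof}

\section{Proof of Theorem \ref{teoB}}

Fix $\CC^*\in\cA^\omega$ and a nondegenerate $f$, normalized so that $\|f\|_X=1$. Let $u^*$ be the corresponding solution, and set
\[
\cF=\{\CC\in\cA^\omega:\Lambda_\CC f=\Lambda_{\CC^*}f\}.
\]

\begin{prop}\label{entropy}
The set $\cF$ is a countable union of sets $\cE$ with the following property. Each $\cE$ is contained in a class $\cA$, and there are $a\in(0,1)$ and $C>0$ such that, for small $\eps$, $\cE$ can be covered by at most $\exp(C|\log\eps|^{n-a})$ sets of diameter at most $\eps$.
\end{prop}

\begin{proof}
\textbf{First step: degenerate points.}
Let $\CC\in\cF$ and $u=u_f$. By Lemma \ref{cauchy}, $u=u^*$ in $\om$ near $P_0$. Hence $u|_{\om\setminus\ov D}$ is an analytic continuation of $u^*|_{\om\setminus\ov{D^*}}$. We use the analytic regularity of elliptic transmission problems: if the interface and the coefficients on each side are analytic, then the restriction of a solution to each side extends analytically across the interface, see \cite[Chapter 6]{Mo} and \cite[Chapter 5]{CDN}. Each $\der D_j$ is connected, by the Jordan--Brouwer theorem and the connectedness of $\om\setminus\ov D$. On $\der D_j$ consider the analytic function
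\[
\pi=\der_\nu u^+\ \text{ (scalar case)},\qquad\pi=\Theta(\nabhat u^+)\ \text{ (elastic case)}.
\]

We have $\kappa_u\ge c|\pi|$, with $c>0$ depending on $\CC$. This is clear in the scalar case. In the elastic case $\Pi=[\lambda](\tr E)I+2[\mu]E$ with $E=\nabhat u^+$, and $\kappa_u^2$ is at least the sum of the two smallest eigenvalues of $\Pi^2$. If $[\mu]\neq0$, this bounds $\kappa_u$ from below by a multiple of the smallest gap between the eigenvalues of $E$. If $[\mu]=0$, then $\kappa_u=\sqrt2\,|[\lambda]\tr E|$.

Call $\der D_j$ \emph{exceptional} if $\pi\equiv0$ on it. In the scalar case this does not occur. Indeed, $u$ would be constant in $D_j$, hence in $\om\setminus\ov D$ by uniqueness for the Cauchy problem, and $u^*$ would be constant.

In the elastic case, the exceptional surfaces of all the elements of $\cF$ form a countable family. Indeed, by the Poincar\'e--Volterra theorem, $u^*$ has only countably many analytic continuations $U_l$ to balls with rational center and radius. By nondegeneracy, no $\Theta(\nabhat U_l)$ vanishes identically, so its zero set has $\sigma$-finite $(n-1)$-dimensional measure. Each exceptional surface meets one of these zero sets in a set of positive measure. Two distinct compact connected analytic hypersurfaces meet in a null set, and the assertion follows.

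If $\der D_j$ is not exceptional, the Weierstrass preparation theorem shows that the area of $\{|\pi|\le t\}\subset\der D_j$ is $O(t^b)$ for some $b>0$.

\smallskip
\noindent\textbf{Second step: the sets $\cE$.}
Let $K_k$ be an increasing sequence of compact sets exhausting the positive isotropic tensors different from $\CC_0$. Given an integer $k$ and a finite family of exceptional surfaces, let $\cE$ be the set of $\CC\in\cF$ such that:
\begin{itemize}
\item[(a)] (A1) and (A2) hold with $\alpha=1$, $r_0=1/k$, $L=k$, $K=K_k$, and the functions $\varphi$ in Definition \ref{defreg} satisfy $|\der^\iota\varphi|\le k^{|\iota|+1}\iota!$ for $|x'|<1/k$ and all multi-indices $\iota$;
\item[(b)] the exceptional components of $\der D$ are those of the given family;
\item[(c)] on the other components, the area of $\{\kappa_u\le t\}$ is at most $kt^{1/k}$ for $0<t\le1$.
\end{itemize}
By the first step, these countably many sets cover $\cF$. We fix one of them, and let $\beta,p$ be the exponents in Proposition \ref{key} for the class in (a). Set
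\[
a_1=\frac{\beta}{4p},\qquad a=\frac{a_1}{2k}.
\]
From now on, all constants and all $o(\cdot)$ terms are uniform on $\cE$.

\smallskip
\noindent\textbf{Third step: covering a small ball.}
Let $\CC\in\cE$, let $\eps$ be small and $\tau=|\log\eps|$. We claim that the ball $\{\wt\CC\in\cE:d(\CC,\wt\CC)\le\eps\}$ can be covered by $\exp(C\tau^{n-1-a})$ sets of diameter at most $\eps/2$.

For $\wt\CC$ in this ball,
\[
\der\wt D=\{P+H(P)\nu(P):P\in\der D\},\qquad H(P)=h_P(0),\qquad|H|\le C\eps .
\]
The distance between two elements of the ball is at most a constant times the sum of the uniform distance of their functions $H$ and the distance of their moduli. By (b), $H=0$ on the exceptional components.

By (a) and the implicit function theorem, in each chart $H$ has a bounded holomorphic extension to a complex neighborhood of fixed size. By the two constants theorem, this extension is $O(\eps)$ up to distance $1/\tau$ from the real points of a smaller chart. Cauchy's estimates give
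\begin{equation}\label{bern}
|H(P)-H(P')|\le C\eps\tau|P-P'|\qquad\text{for }P,P'\in\der D .
\end{equation}

Call a point $P$ of a nonexceptional component \emph{good} if $\kappa_u(P)\ge\tau^{-a_1}$, and \emph{bad} otherwise. Here $u$ is the solution for the center $\CC$, so this notion does not depend on $\wt\CC$. The set $\om\setminus\ov{D\cup\wt D}$ is homeomorphic to $\om\setminus\ov D$, since its inner boundary is the normal graph of $\max(H,0)$. So it is connected, and $u=\wt u$ there by Lemma \ref{cauchy}. Proposition \ref{key} with $\rho=\tau^{-1/2}$ gives, at good points,
\[
|H(P)-m_P(\rho)|\le C\eps\,\tau^{pa_1-\beta/2}=o(\eps).
\]
In the coordinates at $P$ we have $h_P(x')=H(x',\varphi(x'))+O(\eps|x'|)$. Writing the radial function $\vartheta$ as a function of the radius, we deduce
\[
m_P(\rho)=\int_{\der D}H(y)\,\rho^{1-n}\vartheta(|y-P|/\rho)\,dS(y)+O(\eps\rho).
\]
The last integral is Lipschitz in $P$ with constant $C\eps/\rho$. Therefore
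\begin{equation}\label{good}
|H(P)-H(P')|=o(\eps)\qquad\text{if }P,P'\text{ are good and }|P-P'|\le\tau^{-3/4}.
\end{equation}

Choose a maximal $\tau^{-3/4}$-separated set of good points. It has at most $C\tau^{3(n-1)/4}$ elements. Choose also a maximal $\tau^{-1-a/(n-1)}$-separated set of bad points. Since $\kappa_u$ is uniformly $\beta$-H\"older and $a_1<\beta$, we have $\kappa_u\le2\tau^{-a_1}$ within distance $1/\tau$ of the bad points. By (c), the second set has at most $C\tau^{n-1+a-a_1/k}=C\tau^{n-1-a}$ elements. The union $\mathcal N$ of the two sets thus has at most $C\tau^{n-1-a}$ elements. By \eqref{bern} and \eqref{good}, any two elements of the ball, with functions $H_1$ and $H_2$, satisfy
\[
\max_{\der D}|H_1-H_2|\le\max_{\mathcal N}|H_1-H_2|+o(\eps).
\]
The values of $H$ on $\mathcal N$, and the moduli of $\wt\CC$, range in intervals of length $C\eps$. Divide each of them into a bounded number of intervals of length $c\eps$, with $c$ small. This partitions the ball as claimed.

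\smallskip
\noindent\textbf{Fourth step: iteration.}
By Lemma \ref{geom}, $\cE$ is covered by finitely many balls of a fixed small radius with centers in $\cE$. We halve the radius $O(|\log\eps|)$ times, using the third step each time, and obtain the stated bound.
\end{proof}

The next result shows that the difference of two Dirichlet-to-Neumann maps has many eigenvalues which are not too small.

\begin{prop}\label{eigen}
Let $\CC\ne\wt\CC$ belong to $\cA^\omega$ and let $b>0$. For all sufficiently large $\tau$, the compact self-adjoint operator $T=R^*(\Lambda_\CC-\Lambda_{\wt\CC})R$ on $\cH$ has at least $\tau^{n-1-b}$ eigenvalues of modulus at least $e^{-\tau}$, counted with multiplicity.
\end{prop}

\begin{proof}
Here the constants may depend on the two tensors. Let $G,S,F,c_0$ be as in \eqref{diag}. Replace $S$ with a compact piece having nonempty relative interior, and choose $\rho>0$ such that $B_\rho(P+\rho\nu(P))\subset G$ for all $P\in S$.

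\smallskip
\noindent\textbf{First step: an invertible matrix.}
For a large fixed $\ell$ and small $r$, choose points $P_1,\dots,P_J\in S$ at mutual distance at least $\ell r$, with $J$ comparable to $(\ell r)^{1-n}$. Set
\[
F_i=F_{P_i,r},\qquad z_i=w_{F_i}-\wt w_{F_i},\qquad\cS_{il}=\int F_i:\nabla z_l .
\]
The matrix $\cS$ is symmetric, and its diagonal entries tend uniformly to $c_0$ by \eqref{diag}.

Let $i\ne l$ and $t=c|P_i-P_l|$, with $c$ small. If $\ell$ is large, $F_i$ and $F_l$ are supported in $B_t(P_i)$ and $B_t(P_l)$. For $F'$ supported in $B_{2t}(P_i)$, Proposition \ref{LN} gives
\[
\Big|\int F':\nabla w_{F_l}\Big|=\Big|\int F_l:\nabla w_{F'}\Big|\le Ct^{-n/2}\|F_l\|_{L^1}\|F'\|_{L^2}.
\]
This bounds $\nabla w_{F_l}$ in $L^2(B_{2t}(P_i))$. We apply Proposition \ref{LN} once more, and argue in the same way for $\wt\CC$, to obtain
\[
|\cS_{il}|\le Ct^{-n}\|F_i\|_{L^1}\|F_l\|_{L^1}\le Cr^n|P_i-P_l|^{-n}.
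\]
Since $S$ has dimension $n-1$, we get $\sum_{l\ne i}|\cS_{il}|\le C\ell^{-n}$. We fix $\ell$ so large that, for small $r$, all singular values of $\cS$ are at least $|c_0|/2$.

\smallskip
\noindent\textbf{Second step: propagation of smallness.}
Let $\mathcal Z=\{z\in H^1_0(\om):\cL_0z=0\text{ in }G\}$, and fix $b'>0$. We claim that, for small $r$ and all $z\in\mathcal Z$,
\begin{equation}\label{prop}
\Big|\int F_i:\nabla z\Big|\le r^n\|z\|_{H^1(\om)}+E_r\|\ft z\|_{H^{-s}(B)},\qquad E_r=\exp(Cr^{-1-b'}).
\end{equation}
Rescale $B_\rho(P_i+\rho\nu(P_i))$ to the unit ball. The support of $F_i$ then lies in $B_{1-cr}$. After an integration by parts, the left-hand side of \eqref{prop} is at most $Cr^{-1}\|z\|_{L^2(B_{1-cr})}$.

The components of $z$ are biharmonic. By Almansi's expansion, $z=\sum_{k\ge0}(p_k+|x|^2q_k)$, with $p_k,q_k$ harmonic and homogeneous of degree $k$. The terms are orthogonal on every sphere centered at the origin. Let $n_k^2=\|p_k\|^2_{L^2(\der B_1)}+\|q_k\|^2_{L^2(\der B_1)}$. For $\frac12\le t\le1$,
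\[
c\,(1+k)^{-3/2}t^kn_k\le\big\|p_k+|x|^2q_k\big\|_{L^2(B_t)}\le Ct^kn_k .
\]
For the lower bound it suffices to integrate over $t\frac{k+1}{k+2}<|x|<t$. Splitting the series at $k_0=r^{-1-b'}$, we obtain
\[
\|z\|_{L^2(B_{1-cr})}\le Ck_0^{3/2}2^{k_0}\|z\|_{L^2(B_{1/2})}+C\sup_{k>k_0}k^{3/2}(1-cr)^k\,\|z\|_{L^2(B_1)} .
\]
The supremum decays faster than any power of $r$. In the original variables, the balls $B_{1/2}$ stay in a fixed compact subset of $G$. By Lemma \ref{cauchy} and Young's inequality,
\[
\|z\|_{L^2(B_{1/2})}\le\delta\|z\|_{H^1(\om)}+C\delta^{-C}\|\ft z\|_{H^{-s}(B)}\qquad\text{for }0<\delta<1 .
\]
The choice $\delta=4^{-k_0}$ proves \eqref{prop}.

\smallskip
\noindent\textbf{Third step: duality.}
By \eqref{prop} and the Hahn--Banach theorem, there are $g_i\in H^s_0(B)\subset\cH$ with $\|g_i\|_\cH\le E_r$ and
\begin{equation}\label{HB}
\Big|\int F_i:\nabla z-\langle\ft z,g_i\rangle\Big|\le r^n\|z\|_{H^1(\om)}\qquad\text{for all }z\in\mathcal Z .
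\end{equation}
Take $z=w_{F'}$ with $F'\in L^2(D\cup\wt D)$. By \eqref{recip} we get $|\int F':\nabla u_{g_i}|\le C\|F'\|_{L^2}$, that is, $\|\nabla u_{g_i}\|_{L^2(D\cup\wt D)}\le C$. By the energy estimate, the functions $y_i=u_{g_i}-\wt u_{g_i}\in\mathcal Z$ are bounded in $H^1(\om)$, uniformly in $i$ and $r$. The same is true of $z_l\in\mathcal Z$. Using \eqref{HB} and \eqref{recip} twice,
\begin{align*}
\cS_{il}&=\langle\ft z_l,g_i\rangle+O(r^n)=-\int F_l:\nabla y_i+O(r^n)\\
&=-\langle\ft y_i,g_l\rangle+O(r^n)=-(Tg_i,g_l)_\cH+O(r^n).
\end{align*}
The matrix of the errors has norm $O(Jr^n)=O(r)$. So all $J$ singular values of the matrix $(Tg_i,g_l)_\cH$ are at least $|c_0|/4$. The map $\RR^J\ni\mathbf t\mapsto\sum t_ig_i\in\cH$ has norm at most $J^{1/2}E_r$. Hence the $J$-th singular value of $T$ is at least
\[
\frac{|c_0|}{4JE_r^2}\ge\exp(-r^{-1-2b'})\qquad\text{for small }r .
\]
We conclude by taking $r=\tau^{-1/(1+2b')}$, with $b'$ so small that $\frac{n-1}{1+2b'}>n-1-b$.
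\end{proof}

\begin{proof}[Proof of Theorem \ref{teoB}]
Let $\cU$ be a ball compactly contained in $\om\setminus\ov{D^*}$, with center $x_0$. By Lemma \ref{runge}, applied to $\CC^*$ with $V=D^*\cup\,\cU$ and $G=\om\setminus\ov V$, every constant matrix is a limit in $L^2(\cU)$ of gradients $\nabla u_\phi$ with $\phi\in\cH$. By interior estimates, the linear map $\phi\mapsto\nabla u_\phi(x_0)$ is onto. So, under $\PP$, the matrix $\nabla u_f(x_0)$ has a nondegenerate Gaussian law, and almost every $f$ is nondegenerate.

Now fix a nondegenerate $f$. Let $\cE$ be one of the sets in Proposition \ref{entropy}, with exponent $a$, and let $b=a/2$. For $l\in\mathbb N$, let $\cE_l$ be the set of $\CC\in\cE\setminus\{\CC^*\}$ such that $T_\CC=R^*(\Lambda_\CC-\Lambda_{\CC^*})R$ satisfies the conclusion of Proposition \ref{eigen} for all $\tau\ge l$. The sets $\cE_l$ cover $\cE\setminus\{\CC^*\}$. It is therefore enough to show that
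\[
\mathcal B=\{g\in X:\|g\|_X\le l,\ \Lambda_\CC g=\Lambda_{\CC^*}g\text{ for some }\CC\in\cE_l\}
\]
is a null set.

Let $\tau$ be large. Choose at most $\exp(C\tau^{n-a})$ tensors $\CC^i\in\cE_l$ such that every element of $\cE_l$ is within distance $e^{-2\tau}$ of one of them. If $g\in\mathcal B$, then by \eqref{direct}
\begin{equation}\label{event}
\|R^*(\Lambda_{\CC^i}-\Lambda_{\CC^*})g\|_\cH\le Ce^{-2\tau}
\end{equation}
for some $i$. To estimate the probability of \eqref{event} for a fixed $i$, represent $\PP$ by means of an orthonormal basis of eigenvectors of $T_{\CC^i}$. Then \eqref{event} forces at least $\tau^{n-1-b}$ independent standard Gaussian variables to have modulus at most $Ce^{-\tau}$. This has probability at most $\exp(-\frac12\tau^{n-b})$. Hence the outer measure of $\mathcal B$ is at most
\[
\exp\Big(C\tau^{n-a}-\tfrac12\tau^{n-a/2}\Big),
\]
which tends to zero as $\tau\to\infty$.
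\end{proof}

\begin{rem}
The classes defined by condition (a) are compact, so $\cA^\omega\setminus\{\CC^*\}$ is a countable union of compact sets. By \eqref{direct}, the pairs $(f,g)$ which fail to determine $\CC^*$ then form a countable union of closed subsets of $X\times X$. Fubini's theorem applies, and two independent data with law $\PP$ determine $\CC^*$ in $\cA^\omega$ with probability one.
\end{rem}

\end{document}
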